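# Depth, difficulty and barrier trees of the number partitioning problem across its phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic barrier structure of the number partitioning problem (NPP) with $N$ random integers in $\{1,\dots,l\}$, where $l\approx2^{\kappa N}$. The starting point is a deterministic inequality: the saddle between two local minima equals, up to a small error, the largest number on which they differ. We then prove three results. First, the depth of the landscape is asymptotic to $d(\kappa)\,l$. The explicit function $d$ rises from $1/\sqrt2$ to $1$ in the easy phase, has a kink at $\kappa=1$, and is constant afterwards, so barrier heights do detect the transition. Second, we obtain the limit law of the difficulty in the easy phase, the critical window and the hard phase. Third, the barrier tree with $n$ leaves has average height $\log_2n+\frac32\log_2\log_2n+O(1)$ and bounded height variance, so it is far more balanced than a random tree. These results establish the signature of the transition that Stadler, Hordijk and Fontanari observed numerically in the difficulty, and they correct three of their extrapolations to large $N$.

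## I. Introduction

Many random optimization problems pass abruptly from a phase with numerous solutions to a phase with none. Such transitions are usually located by counting ground states. A local search, however, experiences the metastable states and the barriers between them. It is therefore natural to ask whether the transition is also visible in the barriers.

In the NPP one is given positive integers $a_1,\dots,a_N$ with sum $W$ and minimizes
$$E(x)=|S(x)|,\qquad S(x)=\sum_i a_ix_i,\qquad x\in\{\pm1\}^N .$$
Two configurations are neighbors if they differ in one spin. Every energy has the parity of $W$, and a partition is *perfect* if $E\le1$. We take the $a_i$ independent and uniform on $\{1,\dots,l\}$ and assume throughout that
$$\kappa_N=(\log_2 l)/N\to\kappa\in(0,\infty].$$

The energies themselves are well understood. Perfect partitions disappear at $\kappa=1$ [2,3]. Borgs, Chayes and Pittel [4] proved this and showed that the critical window is the range in which
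$$\nu=\sqrt{\frac{3}{2\pi N}}\;\frac{2^N}{l}\tag{1}$$
is of order one. The low-lying levels behave like those of a random energy model [3–5], and their separation in Hamming distance obstructs stable and low-degree algorithms [6,7]. These results do not determine the heights of the saddles.

The closest earlier work is that of Stadler, Hordijk and Fontanari [1], who computed barrier trees for $N\le20$. They reported that:

- the rescaled logarithmic difficulty $\lambda$ detects the transition, collapsing to a function of $(\kappa-1)N$ with a plateau near $-2$;
- the depth does not depend on the accuracy $l$;
- the trees look like random trees, with average leaf height close to $2\ln n$.

Later numerical studies found the transition in plateaus and funnels, but not in most other landscape statistics [8,9]. Single-flip dynamics has been related to trap models [10], and the worst-case problem of connecting two subset sums has been studied in [11]. We know of no previous rigorous determination of the depth, difficulty or tree shape.

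Here we obtain all three. The difficulty does detect the transition, but $\lambda$ has no plateau: it decreases as $-\frac12\log_2N$ in the hard phase. The depth depends on $\kappa$ throughout the easy phase. The average leaf height is asymptotic to $\log_2 n$, the smallest value a binary tree can have.

We write "whp" for "with probability tending to one", and $O_P(1)$ for a quantity bounded in probability.

## II. Barrier trees

A *local minimum* is a configuration with no neighbor of lower energy. The saddle height $E[x,y]$ is the minimum, over paths from $x$ to $y$, of the largest energy on the path. The barrier of a non-global local minimum is
$$B(x)=\min\{E[x,y]-E(x):E(y)<E(x)\}.$$
A *barrier tree* is a rooted binary tree whose leaves are the local minima. Its internal nodes carry energies that do not decrease towards the root, and the last common ancestor of $x$ and $y$ carries $E[x,y]$. Our results hold however ties are resolved.

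In this section and in Sec. IV we label the spins in increasing order of their numbers, denoted $b_1\le\dots\le b_N$. Put
$$W_k=\sum_{i\le k}b_i,\qquad \gamma=\max_{1\le k\le N}(b_k-W_{k-1}).$$
For $x\ne y$, let $k(x,y)$ be the largest index at which they differ.

**Theorem 1.** *For every instance and any two distinct local minima $x,y$,*
$$b_{k(x,y)}\le E[x,y]\le b_{k(x,y)}+\gamma .$$
*The lower bound holds for all distinct configurations.*

*Proof.* Fixing the spins $i>k$ defines a *$k$-cube* with *field* $c=\sum_{i>k}b_ix_i$. Let
$$r_k(c)=\min_{\tau\in\{\pm1\}^k}\Big|c+\sum_{i\le k}b_i\tau_i\Big|$$
be its lowest energy. Choosing $\tau_k$ greedily gives $r_k(c)\le r_{k-1}(|c|-b_k)$. Induction from $r_0(c)=|c|$, using $b_k-W_{k-1}\le\gamma$, then yields
$$|c|-W_k\le r_k(c)\le\max\{\gamma,\ |c|-W_k\}.\tag{2}$$

If spin $k$ is flipped while the other terms sum to $s$, the larger of the two energies is $b_k+|s|$. This proves the lower bound.

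Now let $h\ge b_k+\gamma$. We show by induction on $j\le k$ that, in every $j$-cube, the configurations with $E\le h$ form a connected or empty set. A $j$-cube with field $c$ consists of two $(j-1)$-cubes with fields $c\pm b_j$. If both halves contain a configuration with $E\le h$, then $|c|+b_j-W_{j-1}\le h$ by (2). The lowest edge joining the halves has height
$$b_j+r_{j-1}(c)\le\max\{b_j+\gamma,\ |c|+b_j-W_{j-1}\}\le h,\tag{3}$$
which completes the induction.

Finally, $x$ is a local minimum exactly when $E(x)\le b_i$ for all $i$ with $x_iS(x)>0$. If $E(x)>b_k$, the first $k$ spins must therefore all oppose the sign of $S(x)$. In that case $|c|=W_k+E(x)$, and $E$ is linear on the $k$-cube of $x$. This proves:

$(*)$ *A local minimum with $E(x)>b_k$ lies in a $k$-cube with $|c|>W_k$ and is the only local minimum in that cube.*

For $k=k(x,y)$, the two minima share a $k$-cube. So both have energy at most $b_k$, and they are connected at level $b_k+\gamma$. ∎

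For random instances we may write
$$b_k=\lceil l\,\Gamma_k/\Gamma_{N+1}\rceil,\tag{4}$$
where $\Gamma_k$ is the sum of the first $k$ terms of a sequence of independent unit exponentials. By the law of large numbers, $\sup_k(\Gamma_k-\sum_{i<k}\Gamma_i)$ is almost surely finite. Hence
$$\gamma=O_P(l/N).\tag{5}$$
Up to this error, the tree sorts the minima by their spins, read from the largest number downwards.

## III. Depth and difficulty

The depth and the difficulty are
$$D=\max_x B(x),\qquad \psi=\max_x\frac{B(x)}{E(x)-E_{\min}},$$
with both maxima taken over non-global local minima. They govern the convergence of simulated annealing [12,13]. As in [1], put $\lambda=\log_2\psi-N$. Let $G$ be the gap between the two lowest distinct energies.

Write $p(v)=1/(1+e^v)$ and $\eta(p)=-p\ln p-(1-p)\ln(1-p)$, and define
$$M(t,\beta)=\int_0^t u\,p(\beta u)\,du,\qquad \Sigma(t,\beta)=\int_0^t\eta(p(\beta u))\,du .$$
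These are the mean weight and the entropy of a Gibbs-distributed subset of the numbers below $tl$, as in the statistical mechanics of subset sum [14].

Suppose all numbers above $tl$ have spin $+1$. To balance the partition, the remaining numbers with spin $+1$ must sum to approximately $\omega(t)Nl$, where
$$\omega(t)=(2t^2-1)/4 .$$
For $0<\kappa<1$, define $d=d(\kappa)$ as the point at which there is just enough entropy to achieve an exact balance:
$$M(d,\beta)=\omega(d),\qquad \Sigma(d,\beta)=\kappa\ln2,\qquad\beta>0.\tag{6}$$
For $\kappa\ge1$, put $d(\kappa)=1$.

With $\theta=\beta d$, Eq. (6) becomes
$$d=[2-4M(1,\theta)]^{-1/2},\qquad \kappa=d\,\Sigma(1,\theta)/\ln2 .\tag{7}$$
Both expressions are continuous and strictly decreasing in $\theta\in(0,\infty)$. Thus $d$ is well defined and increases strictly from $1/\sqrt2$ to $1$ on $0<\kappa<1$. The value $1/\sqrt2$ is also the threshold for sorted partitions in the constrained NPP [15].

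The expansions $M(1,\theta)=\frac14-\frac{\theta}{12}+O(\theta^3)$ and $\Sigma(1,\theta)=\ln2-\frac{\theta^2}{24}+O(\theta^4)$ give
$$d(\kappa)=\kappa+\frac{3}{2\ln2}(1-\kappa)^2+O((1-\kappa)^3)\qquad(\kappa\uparrow1).$$
The slope of $d$ therefore jumps from $1$ to $0$ at the transition.

**Theorem 2.** *For every $\kappa\in(0,\infty]$, in probability,*
$$D/l\to d(\kappa)\qquad\text{and}\qquad \psi\,G/l\to d(\kappa).$$

The law of $G$ is given by Proposition 6 in Sec. V, whose proof is independent of the rest of the paper. Inserting that law gives the complete behavior of the difficulty.

**Corollary 3.** *Let $\xi$ be a unit exponential variable.*

1. *If $\nu\to\infty$, then $\lambda-(\kappa_N-1)N\to\log_2(d(\kappa)/2)$ in probability.*
2. *If $\nu\to\nu_0\in(0,\infty)$, then $l/(2\psi)\to\lceil\xi/(2\nu_0)\rceil$ in distribution.*
3. *If $\nu\to0$, then $\lambda+\frac12\log_2(2\pi N/3)\to-\log_2\xi$ in distribution.*

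The data collapse of [1] thus requires both axes to be shifted by $\frac12\log_2(2\pi N/3)$. The possibility of logarithmic corrections was noted there. The mean of the law in case 3 corresponds to $\lambda\approx-1.5$ at $N=12$ and $\lambda\approx-1.9$ at $N=20$, a drift easily mistaken for a plateau.

### A. Every choice of the large spins can be balanced

The depth is a maximum over exponentially many minima. We therefore need a statement that holds for all choices of the large spins at once.

**Lemma 4.** *Let $\kappa<1$ and $d(\kappa)<t<1$. Whp the following holds. For every choice of the spins with $a_i>tl$, and every integer $s\equiv W\pmod 2$ with $|s|\le3$, the remaining spins can be chosen so that $S=s$.*

The proof enlarges a set of subset sums by exposing fresh random numbers, an idea that goes back to Erdős and Rényi [16] and Lueker [17].

*Proof.* Let $W'$ and $W''$ be the totals of the numbers at most $tl$ and above $tl$. It suffices that every integer $z$ with $|z-W'/2|\le W''/2+2$ be a subset sum of the numbers at most $tl$. Whp the endpoints of this range are $(\omega(t)+o(1))Nl$ and $(\frac14+o(1))Nl$.

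Since $t>d$, Eq. (7) and continuity provide $\beta_1>0$ with
$$M(t,\beta_1)<\omega(t),\qquad\Sigma(t,\beta_1)>\kappa\ln2 .$$
Then $M(t,-\beta_1)=t^2/2-M(t,\beta_1)>\frac14$. Also $\Sigma(t,\beta)\ge\Sigma(t,\beta_1)$ for $|\beta|\le\beta_1$.

Fix a large integer $R$, and put $\epsilon=t/R$ and $\Delta=\lfloor\epsilon l\rfloor$. We use three reserve intervals,
$$I_1=(0,\Delta],\qquad I_2=(\Delta,2\Delta],\qquad I_3=(2\Delta,5\Delta],$$
and the bins $(j\Delta,(j+1)\Delta]$ for $5\le j<R$. Condition on which of these intervals, if any, contains each $a_i$. The numbers remain independent and are uniform in their intervals. We may assume that an interval of length $L$ contains $(L/l+o(1))N$ of them.

*Step 1: a sparse set of sums.* Fix $|\beta|\le\beta_1$. Let $\mathcal F$ be the family of index sets that take a fraction $p(\beta j\epsilon)$, rounded down, of the indices in each bin $j$. Write $w(X)=\sum_{i\in X}a_i$.

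By Stirling's formula, $N^{-1}\ln|\mathcal F|$ tends to a Riemann sum for $\Sigma(t,\beta)$. So $|\mathcal F|\ge l$ if $R$ is large. All the sums $w(X)$, $X\in\mathcal F$, have variance at most $N\Delta^2$ and the same mean
$$\mu=(M_\epsilon(\beta)+o(1))Nl,\qquad M_\epsilon(\beta)=\epsilon^2\sum_{j=5}^{R-1}(j+\tfrac12)\,p(\beta j\epsilon).$$
By the Chebyshev and Markov inequalities, whp at least half of these sums lie within $N^{2/3}\Delta$ of $\mu$.

For $X\neq Y$ we have $\mathbb P(w(X)=w(Y))\le1/\Delta$. Hence whp at most $N^{1/12}|\mathcal F|^2/\Delta$ ordered pairs, including the diagonal, have equal sums. By Cauchy–Schwarz, at least $\Delta N^{-1/12}/4$ distinct sums lie within $N^{2/3}\Delta$ of $\mu$. Some interval $(z_0,z_0+\Delta]$ with $z_0=\mu+o(Nl)$ therefore contains a set $A$ of at least $\Delta N^{-3/4}/12$ subset sums.

*Step 2: almost all of an interval.* Expose the numbers in $I_3$. For $z\in(z_0+3\Delta,z_0+5\Delta]$, the set $z-A$ lies in $I_3$. The probability that none of these numbers falls in $z-A$ is at most $\exp(-\epsilon N^{1/4}/36)$. By Markov's inequality, whp all but at most $\Delta/N$ points of $(z_0+3\Delta,z_0+5\Delta]$ are now subset sums.

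*Step 3: all of an interval.* Expose the numbers in $I_2$. For $z\in(z_0+5\Delta,z_0+6\Delta]$, the set $z-I_2$ lies in the interval of Step 2. Each new number thus fails to produce $z$ with probability at most $1/N$, and all of them fail with probability at most $N^{-\epsilon N/2}$. Since $\Delta\le2^N$, a union bound shows that whp all $\Delta$ of these integers are subset sums.

*Step 4: extension.* A further number $a\le\Delta$ lengthens a run of at least $\Delta$ consecutive subset sums by $a$. The numbers in $I_1$ have total $(\epsilon^2/2+o(1))Nl$ whp. So the subset sums include every integer between $(M_\epsilon(\beta)+o(1))Nl$ and $(M_\epsilon(\beta)+\epsilon^2/2-o(1))Nl$.

The function $M_\epsilon$ is continuous. For large $R$ it satisfies $M_\epsilon(\beta_1)<\omega(t)$ and $M_\epsilon(-\beta_1)>\frac14$. Apply Steps 1–4 to finitely many $\beta$, including $\pm\beta_1$, whose values $M_\epsilon(\beta)$ are spaced by less than $\epsilon^2/4$. The resulting runs cover the required range. ∎

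### B. Proof of Theorem 2

If $x$ is a local minimum of energy $E_{\min}+G$, then
$$B(x)\le D,\qquad B(x)/G\le\psi\le D/G .$$
It therefore suffices to bound $D$ from above and to find one such $x$ with a matching barrier.

We use the following estimate twice. Suppose the $a_i$ are conditionally independent, each uniform on at least $L$ integers. For $x\neq\pm y$, the integers $(S(x)\pm S(y))/2$ are signed sums over complementary nonempty sets of indices. Hence
$$\mathbb P\big(E(x)\le w,\ E(y)\le w\big)\le\big((2w+1)/L\big)^2.\tag{8}$$

*Upper bound.* Theorem 1 always gives $D\le l+\gamma$. If $\kappa<1$ and $d<t<1$, Lemma 4 provides, for every local minimum, a perfect partition that differs from it only on numbers at most $tl$. Theorem 1 then gives $D\le tl+\gamma$. By (5), $D\le(d+\varepsilon)l$ whp for every $\varepsilon>0$, in all phases.

*Lower bound for $\kappa<1$.* Fix $0<t_0<d$, let $\beta$ solve (6), and define
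$$\Phi(t)=2\beta\omega(t)+2\int_0^{t_0}\ln(1+e^{-\beta u})\,du+\int_{t_0}^{t}\ln(1+e^{-2\beta u})\,du .$$
We have $1+e^{-2v}<(1+e^{-v})^2$ and $\eta(p(v))=vp(v)+\ln(1+e^{-v})$. It follows that $\Phi(d)<2\Sigma(d,\beta)=2\kappa\ln2$. Choose $t\in(d,1)$ with $\Phi(t)<2\kappa\ln2$.

Call two distinct configurations a *close pair* if they agree on all numbers above $t_0l$ and both equal $+1$ on all numbers above $tl$. We claim that whp no close pair has both energies at most $3$.

Divide $\{1,\dots,l\}$ into intervals of lengths between $l/N$ and $3l/N$, with cuts at $t_0l$ and $tl$. Condition on the interval containing each $a_i$, and let $u_il$ be its left endpoint. We may assume that the empirical distribution of the $u_i$ tends to the uniform one.

For a close pair, let $X$ and $Y$ be the sets of indices with $a_i\le tl$ at which the two configurations equal $+1$. Energies at most $3$ require both $\sum_Xu_i$ and $\sum_Yu_i$ to be at most $(\omega(t)+o(1))N$. Weight each pair by $\exp(-\beta\sum_Xu_i-\beta\sum_Yu_i)$. The number of close pairs meeting the requirement is then at most
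$$e^{2\beta(\omega(t)+o(1))N}\prod_{a_i\le t_0l}(1+e^{-\beta u_i})^2\prod_{t_0l<a_i\le tl}(1+e^{-2\beta u_i})=e^{(\Phi(t)+o(1))N}.$$
By (8), each has both energies at most $3$ with probability at most $(7N/l)^2$. The claim follows because $\Phi(t)<2\kappa\ln2$.

By Lemma 4, whp $E_{\min}\le1$ and there is an $x$ of energy $E_{\min}+2$ that equals $+1$ on all numbers above $tl$. It is a local minimum, since whp $b_1\ge3$. By the claim, every configuration of lower energy differs from $x$ on a number above $t_0l$. Theorem 1 gives $B(x)\ge t_0l-3$, and $t_0$ can be taken arbitrarily close to $d$.

*Lower bound for $\kappa\ge1$.* Put $w=N\max\{1,1/\nu\}$, so that $w/l\le2^{-N+o(N)}$. By Proposition 6, whp $E_{\min}+G\le w$. Also $w\le b_1$ whp, so any $x$ of energy $E_{\min}+G$ is a local minimum.

Fix $0<t_0<1$ and condition on which numbers exceed $t_0l$. Whp there are at most $2^{(1+t_0+o(1))N}$ pairs of distinct configurations that agree on all these numbers. By (8), each pair has both energies at most $w$ with probability at most $2^{-2N+o(N)}$. So whp no pair does, and $B(x)\ge t_0l-w$. Letting $t_0\uparrow1$ completes the proof. ∎

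## IV. Measures of barrier tree shapes

Let $n$ be the number of leaves and $h_x$ the number of edges between the leaf $x$ and the root. Following [1], let $H$ and $\sigma_H$ be the mean and standard deviation of $h_x$ over the leaves.

Every binary tree has $H\ge\log_2n$. The random trees used for comparison in [1] have the shape of random binary search trees. Their leaf heights have mean and variance both asymptotic to $2\ln n$ [18].

**Theorem 5.** *For every $\kappa\in(0,\infty]$,*
$$\log_2n=N-\tfrac32\log_2N+O_P(1),\qquad \frac1n\sum_x(h_x-N)^2=O_P(1).$$
*In particular,*
$$H=\log_2n+\tfrac32\log_2\log_2n+O_P(1),\qquad\sigma_H=O_P(1).$$

The order of $n$ agrees with the average $\langle n\rangle\sim\sqrt{24/\pi}\,2^NN^{-3/2}$ found in [19]. Inserting that average in the fit $H=-1+2\ln n$ of [1] gives $8.0$ at $N=10$ and $19.8$ at $N=20$. The fit and Theorem 5 are thus hard to tell apart at those sizes.

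We use Lueker's theorem [17] in the form of Theorem 1 of [20]. There is an absolute constant $A_0$ with the following property. Let $0<\alpha<1/3$ and take $j\ge A_0\ln(1/\alpha)$ independent variables uniform on $[-1,1]$. Then, with probability at least $1-\alpha$, every point of $[-1,1]$ is within $\alpha$ of one of their subset sums.

*Proof of Theorem 5.*

*Step 0: typical instances.* Put $\delta=l/N$ and $m_k=\#\{i<k:b_i\ge b_k-\gamma\}$. Given $\varepsilon>0$, there are constants $k_0$ and $A_1$ for which the following holds with probability at least $1-\varepsilon$ when $N$ is large. We have $n\ge2^NN^{-3/2}/A_1$, and for all $k_0\le k\le N$:

- (a) $b_k/(k\delta)$ and $2W_k/(k^2\delta)$ lie in $[0.9,1.1]$, and $\gamma\le b_k$;
- (b) $b_{k+1}-b_k>\delta k^{-2}$, if $k<N$;
- (c) $m_k\le\log_2k$;
- (d) $r_k(c)\le\delta k^{-3}$ whenever $|c|\le\frac34W_k$;
- (e) at most $k^42^NN^{-3/2}$ configurations have energy at most $2k^2\delta$.

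To verify these, use (4). Rounding is negligible because $\delta$ exceeds every power of $N$.

Property (a) follows from the law of large numbers and (5). For (b), the probabilities $\mathbb P(\Gamma_{k+1}-\Gamma_k\le2k^{-2})$ are summable. For (c), combine (5) with $\mathbb P(\Gamma_k-\Gamma_{k-j}\le v)\le v^j/j!$, which is summable in $k$ for fixed $v$ and $j=\lfloor\log_2k\rfloor+1$.

By Proposition 6(d) and Markov's inequality, (e) fails at a given $k$ with probability $O(k^{-2})$. For the bound on $n$, every configuration with $E\le b_1$ is a local minimum, and $\mathbb P(b_1\le v\delta)\le v$. Apply Proposition 6(d) with a small fixed $v$.

For (d), the ratios $\Gamma_i/\Gamma_{k+1}$, $i\le k$, taken in random order, are independent and uniform on $[0,1]$. Give $j=O(\ln k)$ of them random signs and apply Lueker's theorem with $\alpha=k^{-5}$. Changing the sign of a number merely translates the set of subset sums. So the subset sums of these $j$ ratios approximate, within $k^{-5}$, an interval of length $2$ centered in $[0,j]$. Each remaining ratio extends this interval to the right by its own size. In the original units, and on the event (a), this gives $r_k(c)=O(k^{-4}\delta)$ for $|c|\le W_k-O(b_k\ln k)$. The failure probabilities $k^{-5}$ are summable, which proves (d).

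We now work with an instance that has all these properties. Choose a constant $k_1$ much larger than $k_0$. By (a), $W_k\ge0.4\,k\,b_k$, so multiples of $b_k\log_2k$ are small compared with $W_k$ when $k\ge k_1$. A *clade* is the set of all leaves below some node.

*Step 1: if $k\ge k_1$ and a $k$-cube $Q$ has field $|c|\le\frac23W_k$, its local minima form a clade.*

This is trivial for $k=N$, so let $k<N$. By (2), the lowest configuration in $Q$ has energy at most $\gamma\le b_k$. It is therefore a local minimum of the full landscape. By $(*)$, every local minimum in $Q$ has energy at most $b_k$.

Put $h=b_k+\delta k^{-2}$, which is less than $b_{k+1}$ by (b). Repeat the induction in Theorem 1 over the $j$-cubes inside $Q$.

- If $b_j<b_k-\gamma$, inequality (3) applies unchanged.
- Otherwise $j\ge k-\log_2k$ by (c). The field of the $j$-cube then satisfies $|c'|\le\frac23W_k+b_k\log_2k\le\frac34W_{j-1}$. By (d), its halves are joined by an edge of height at most $b_k+\delta(j-1)^{-3}\le h$.

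So all saddles between minima in $Q$ are at most $h$, whereas every saddle to a minimum outside $Q$ is at least $b_{k+1}>h$. The minima in $Q$ form a clade.

*Step 2: the height of a leaf.* Let $c_k(x)$ be the field of the $k$-cube containing the leaf $x$. Let $K=K(x)$ be the least integer $K\ge k_1$ such that $|c_k(x)|\le W_k/2$ for all $k>K$. Since $c_N=0$, we have $K<N$.

For $k>K$, Step 1 applies to the $k$-cube of $x$ and to both of its halves. The two smaller clades must then be the children of the larger one. Hence the clade of the $K$-cube of $x$ is rooted exactly $N-K$ edges below the root of the tree.

It remains to count the ancestors of $x$ within that clade. For each ancestor, choose a leaf $y$ in its other subtree, and label the ancestor by $k(x,y)\le K$.

Suppose two ancestors, with chosen leaves $y$ and $y'$, have the same label $k$. Then $y$ and $y'$ agree at all indices $\ge k$. Their last common ancestor is one of these two nodes, so $E[y,y']\ge b_k$. By Theorem 1, they differ at one of the $m_k$ indices $i<k$ with $b_i\ge b_k-\gamma$. At most $2^{m_k}$ ancestors can therefore have label $k$.

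Summing over $k\le K$, with (c) for $k\ge k_0$ and $m_k<k$ otherwise, gives
$$|h_x-N|\le2^{k_0}+K(x)^2.\tag{9}$$

*Step 3: few leaves have large $K$.* If $K(x)=k$, then
$$|c_k(x)|\le W_{k+1}/2+b_{k+1}\le W_k .$$
A $k$-cube with such a field contains $2^k$ configurations, all of energy at most $2W_k\le2k^2\delta$. By (e), there are at most $k^42^{N-k}N^{-3/2}$ such cubes.

If $k>k_1$, we also have $|c_k(x)|>W_k/2$, while $E(x)\le b_k$ by $(*)$. Thus $|\sum_{i\le k}b_ix_i|\ge W_k/3$. By Hoeffding's inequality, the fraction of a cube with this property is at most
$$2\exp\Big(-\frac{W_k^2}{18\sum_{i\le k}b_i^2}\Big)\le2\exp\Big(-\frac{W_k}{18b_k}\Big)\le2e^{-k/45}.$$
So for a constant $A_2$ and all $k\ge k_1$,
$$\#\{x:K(x)=k\}\le A_2\,k^4e^{-k/45}\,2^NN^{-3/2}.$$
Summing over $k$ gives $n=O(2^NN^{-3/2})$. Summing against the square of (9), and using the lower bound on $n$, gives $n^{-1}\sum_x(h_x-N)^2=O(1)$. ∎

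## V. Random energy statistics

We now supply the facts about the spectrum used above. They are essentially those of Borgs, Chayes and Pittel [4]. We include a proof by their factorial-moment method because we need several levels jointly in the critical window.

**Proposition 6.** *We have $E_{\min}+G=O_P(\max\{1,1/\nu\})$. Moreover:*

- *(a) If $\nu\to\infty$, then $G=2$ whp.*
- *(b) If $\nu\to\nu_0\in(0,\infty)$, then $G/2\to\lceil\xi/(2\nu_0)\rceil$ in distribution.*
- *(c) If $\nu\to0$, then $\nu G\to\xi$ in distribution.*
- *(d) The expected number of configurations with $E\le w$ is $O(w\nu)$, uniformly in $w\ge1$. For $w=vl/N$ with fixed $v>0$, their number divided by $2w\nu$ tends to $1$ in probability.*

*Proof.* Fix $q\ge1$. We first show that
$$\sum_{\substack{x^1,\dots,x^q\\ \text{linearly independent}}}\mathbb P\big(S(x^j)=s_j\text{ for all }j\big)=(1+o(1))\,2^{q-1}\nu^q,\tag{10}$$
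uniformly over integers $s_j$ of equal parity with $|s_j|\le l$.

Let $\zeta_i=(x_i^1,\dots,x_i^q)$. Call the tuple *typical* if every vector in $\{\pm1\}^q$ occurs at least $N/2^{q+1}$ times among the $\zeta_i$. Typical tuples are linearly independent, and only an exponentially small fraction of tuples is atypical. For any independent tuple, the probability in (10) is at most $l^{-q}$: fix all the numbers except $q$ whose $\zeta_i$ are independent. Atypical tuples therefore contribute $o(\nu^q)$.

The sign vectors generate the lattice of integer vectors whose coordinates have equal parity. This lattice has index $2^{q-1}$. It has a basis $\zeta^{(1)},\dots,\zeta^{(q)}$ consisting of $(1,\dots,1)$ and the vectors obtained by reversing one of its last $q-1$ signs.

With $\phi(\alpha)=\mathbb E e^{\mathrm i\alpha a_1}$, Fourier inversion expresses the probability in (10) as
$$\frac{2^{q-1}}{(2\pi)^q}\int_T e^{-\mathrm i\theta\cdot s}\prod_{i=1}^N\phi(\theta\cdot\zeta_i)\,d\theta,\qquad T=\{\theta:|\theta\cdot\zeta^{(j)}|\le\pi\text{ for all }j\}.$$
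The formula $|\phi(\alpha)|=|\sin(l\alpha/2)/(l\sin(\alpha/2))|$ gives
$$|\phi(\alpha)|\le(1+c_0l^2\alpha^2)^{-1/2}\qquad(|\alpha|\le\pi),\tag{11}$$
for an absolute constant $c_0>0$.

Substitute $\theta=\vartheta/(l\sqrt N)$ and average over typical tuples. By (11) and Bernoulli's inequality, the integrand is bounded by the integrable function
$$\prod_j\big(1+c_02^{-q-2}(\vartheta\cdot\zeta^{(j)})^2\big)^{-1}.$$
For uniformly random signs, the vectors $a_i\zeta_i/l$ are independent, bounded and centered, with covariance tending to $\frac13$ times the identity. So the averaged integrand tends pointwise to $e^{-|\vartheta|^2/6}$, uniformly in $s$. Dominated convergence proves (10). For $q=1$, the bound (11) also gives $\sum_x\mathbb P(S(x)=s)=O(\nu)$ for every $s$.

Next consider tuples of rank $u<q$ in which no two members are equal or opposite. These exist only if $q\ge3$. Some member is a combination of $u$ independent members with at least two nonzero coefficients. Such a linear form cannot equal $\pm1$ on all of $\{\pm1\}^u$, so the $u$ independent members omit some sign pattern. Their span contains at most $2^u$ configurations. There are therefore $O((2^u-1)^N)$ such tuples.

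For $w\ge1$, each of them has all its energies at most $w$ with probability $O((w/l)^u)$. If $w\nu=O(1)$, their total contribution is $O((1-2^{-u})^NN^{u/2})=o(1)$.

Now condition on the parity of $W$; each parity has probability tending to $1/2$. For a set $J\subset[0,l]$ of integers of that parity, let $Z(J)$ count the pairs $\{x,-x\}$ with energy in $J$, and put
$$m(J)=\nu\,\#\{s\in\mathbb Z:|s|\in J\}.$$
By the preceding estimates, the joint factorial moments of the $Z(J)$, for disjoint sets $J$, are asymptotically those of independent Poisson variables with means $m(J)$. This holds up to order two without further restriction, and to every fixed order if the sets lie in $[0,O(1/\nu)]$.

Chebyshev's inequality now gives (a), with $E_{\min}\le1$, and the concentration statement in (d).

If $\nu\to\nu_0$, the admissible levels are spaced by $2$ and are asymptotically independent. Each positive level is empty with limiting probability $e^{-2\nu_0}$. This gives (b).

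If $\nu\to0$, the energies of the pairs, multiplied by $\nu$, converge to a Poisson process of unit rate. This gives (c).

In each case $E_{\min}+G=O_P(\max\{1,1/\nu\})$. The general case follows by passing to subsequences on which $\nu$ converges in $[0,\infty]$. ∎

## VI. Conclusion

The barrier tree of the NPP is organized by the sizes of the numbers. Its average leaf height is $N+O_P(1)$ in both phases, which supports the observation of [1] that tree shape is insensitive to the transition. It is nevertheless not a random tree: $H/\log_2n$ tends to $1$, whereas the random-tree value is $2\ln2$.

The transition appears in the largest barrier, because a barrier depends on where the states of lower energy lie. In the hard phase, escaping from the first excited state requires moving a number of size close to $l$. In the easy phase, perfect partitions are so plentiful that no number much above $d(\kappa)l$ ever has to move. By Hajek's criterion [12], annealing with temperature $A/\ln j$ at step $j$ converges to the ground states exactly when $A\ge D$. The critical cooling constant is therefore asymptotic to $d(\kappa)l$ and is singular at $\kappa=1$. The difficulty is asymptotically this depth divided by the gap between the two lowest energies.

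Our limits are in probability or in distribution, and we do not claim convergence of disorder averages. We have also not determined the precise asymptotics of the other three shape statistics considered in [1].
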